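\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Landscape decay via the Schur test]{The exponential decay of tight binding eigenfunctions via a Schur test with the landscape function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ be a discrete Schr\"odinger operator on a periodic or Dirichlet cube in $\Z^d$, and let $u=H^{-1}1$ be its landscape function. Wang and Zhang proved that the eigenfunctions of $H$ decay exponentially in the Agmon distance to the wells of $1/u$. We derive their theorem from one chain of inequalities, in which $u$ serves only as the weight in the inequality $2xy\le rx^2+r^{-1}y^2$. The proof needs no conjugation by $u$, no product rule or commutator identity, and no cutoff. It covers the dual landscape and the Dirichlet case as well. An example shows that the range of exponents cannot be enlarged beyond its endpoint.
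\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

An eigenfunction of a Schr\"odinger operator $H=-\Delta+V$ is called \emph{localized} when nearly all of its mass lies in a small region. Anderson \cite{An} discovered that disorder in $V$ can produce such states; see \cite{AW} for the mathematical theory. To find where they lie in a given sample, Filoche and Mayboroda \cite{FM} introduced the \emph{landscape function}, the solution of $Hu=1$. Arnold, David, Filoche, Jerison and Mayboroda \cite{ADFJM} then showed that, in the continuum, $1/u$ can take the place of $V$ in the decay estimates of Agmon \cite{Ag}. The corresponding theorem on $\Z^d$ is due to Wang and Zhang \cite{WZ}. The purpose of this note is to give a simpler proof of it.

We begin with periodic boundary conditions. Let $M=\Z^d/K\Z^d$ with $K\ge3$, and write $m\sim n$ for nearest neighbors in $M$. Let $V=\{v_n\}_{n\in M}$ satisfy $0\le v_n\le V_{\max}$ and $V\not\equiv0$. The tight binding Hamiltonian is
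\begin{equation}\label{eq:H}
 (H\phi)_n=-(\Delta\phi)_n+v_n\phi_n=(2d+v_n)\phi_n-\sum_{m\sim n}\phi_m,\qquad n\in M,
\end{equation}
and $u$ denotes the solution of $(Hu)_n=1$, $n\in M$.

\begin{theorem}[Theorem \ref{thm:Agmon}]\label{thm:intro}
Let $H\varphi=\mu\varphi$ and $\delta>0$, and let $h_n$ be the Agmon distance \eqref{eq:h} from $n$ to the wells $\{1/u\le\mu+\delta\}$. Then for all $0<\alpha<1/\sqrt d$,
\begin{equation}\label{eq:intro}
 \sum_{h_n\ge1}e^{2\alpha h_n}\varphi_n^2\le\frac{\mu}{(1-d\alpha^2)\,\delta}\sum_{n\in M}\varphi_n^2 .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:full}
The main theorem of \cite{WZ} (Theorem 1.2 there, made explicit in Section 2.3) concerns the same $h_n$. It assumes $\mu\le V_{\max}-\delta$ and asserts, for some absolute constant $C$ and all $0<\alpha<1/\sqrt{Cd}$, that the left side of \eqref{eq:intro} is at most $(C_0/\delta)\sum\varphi_n^2$, where
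\[
 C_0=\frac{4e^{2\alpha}d+(2+6C\alpha^2)e^{2\alpha}d\,V_{\max}}{1-Cd\alpha^2}.
\]
The numerator exceeds $V_{\max}$, and hence $\mu$. So \eqref{eq:intro} gives that theorem in full, with $C=1$ or with any larger $C$.
\end{remark}

Lyra, Mayboroda and Filoche \cite{LMF} found that the top of the lattice spectrum has a landscape of its own. This \emph{dual landscape} $\wt u$ is the landscape function of $\wt H=-\Delta+V_{\max}-V$. As in \cite{WZ}, a change of signs turns Theorem \ref{thm:intro} into an estimate for high energies.

\begin{theorem}[Theorem \ref{thm:dual}]
Let $K$ be even and $V\not\equiv V_{\max}$. Then \eqref{eq:intro} also holds with $\mu$ replaced by $\wt\mu=4d+V_{\max}-\mu$, and with $h_n$ replaced by the Agmon distance $\wt h_n$ built from $\wt u$, $\wt\mu$ and $\delta$.
\end{theorem}

Three earlier arguments should be compared with ours. Wang and Zhang \cite{WZ} prove an identity for the form of $H$ conjugated by $u$, and deduce a second identity for products $g\varphi$. They then take the cut off weight $g=\min\{h,1\}e^{\alpha h}$ and estimate its increments in three cases, using $1/u\le V_{\max}$.

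The simplest published proof of their theorem that we know is that of Filoche, Mayboroda and Tao \cite{FMT}. It rests on a double commutator identity for multiplication by $\varphi/u$ and by the weight, and it treats the edges leaving the wells separately. Their result is more general than ours, since it covers symmetric $M$-matrices and local eigenvectors. On $\Z^d$ it already gives the range $\alpha<1/\sqrt d$, with $d$ in place of $\mu$ in \eqref{eq:intro}.

The argument closest to ours is the earlier one of Balasubramanian, Liao and Galitski \cite[Section IV.B]{BLG}, who work with a related metric on a graph in Fock space. They rewrite the eigenvalue equation through a Laplacian with edge weights $u_nu_m$ and expand its bilinear form at the pair $(e^{2S}\varphi/u,\varphi/u)$. This leads to an inequality of the same type as \eqref{eq:key} below. The idea of leaving the weight uncut, and separating the allowed region only at the end, is already in their paper.

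All three proofs pass to the quotient $\varphi/u$, and then need a product rule or commutator computation to disentangle the exponential weight from $u$. We omit both steps. The equation for $e^{\alpha h}\varphi$ is summed as it stands, and $u$ enters once, as the test vector in a Schur test. The ingredients are classical, and what we contribute is the shorter route through them. Exponential conjugation goes back to Combes and Thomas \cite{CT} and to \cite{Ag}. The hyperbolic cosine that it produces on a lattice appears in the work of Klein and Rosenberger \cite{KR}. For other Agmon estimates on graphs, see \cite{KP} and the pointwise bound of \cite{St}, which uses a different distance.

The note is arranged as follows. Sections \ref{sec:pre} and \ref{sec:Agmon} contain the whole proof of Theorem \ref{thm:intro}, which uses no result from the literature. The dual landscape is treated in Section \ref{sec:dual} and the Dirichlet cube in Section \ref{sec:diri}. Section \ref{sec:ex}, on which nothing else depends, shows that no bound independent of $K$ holds for $\alpha>1/\sqrt d$.

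\section{Decay estimates of Agmon type}

\subsection{Preliminaries on the landscape function}\label{sec:pre}

All functions are real, and $\sum_{\{n,m\}}$ denotes a sum over the edges of $M$, each counted once.

\begin{lem}\label{lem:u}
The eigenvalues of $H$ are positive. The equation $Hu=1$ has a unique solution, and $u_n>0$ for all $n\in M$.
\end{lem}

\begin{proof}
We have $(H\phi)_n=\sum_{m\sim n}(\phi_n-\phi_m)+v_n\phi_n$, so
\[
 \langle\phi,H\phi\rangle=\sum_{\{n,m\}}(\phi_n-\phi_m)^2+\sum_{n}v_n\phi_n^2 .
\]
This is positive for $\phi\ne0$, because $M$ is connected and $V\not\equiv0$. Thus $H$ is positive definite and $u$ is well defined. At a site $n$ where $u$ is smallest, $1=(Hu)_n\le v_nu_n$, which forces $u_n>0$.
\end{proof}

We will use the equation $Hu=1$ in the form
\begin{equation}\label{eq:u}
 \sum_{m\sim n}\frac{u_m}{u_n}=2d+v_n-\frac1{u_n}.
\end{equation}

\subsection{Agmon estimates}\label{sec:Agmon}

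The following definitions are those of \cite{WZ}. For an eigenpair $(\mu,\varphi)$ of $H$ and $\delta>0$, put
\[
 w_n=\max\Big\{\frac1{u_n}-\mu,\,0\Big\},\qquad
 J=\Big\{n\in M:\ \frac1{u_n}\le\mu+\delta\Big\}.
\]
The set $J$ is never empty (Remark \ref{rem:J}). The Agmon distance from $n$ to $J$ is
\begin{equation}\label{eq:h}
 h_n=\inf_\gamma\sum_{j=1}^{k-1}\ln\Big(1+\sqrt{\min\{w_{\gamma_j},w_{\gamma_{j+1}}\}}\Big),
\end{equation}
where $\gamma$ runs over the paths $n=\gamma_1\sim\dots\sim\gamma_k\in J$, $k\ge1$. Clearly $h=0$ on $J$. Adding one edge to the start of a path shows that
\begin{equation}\label{eq:Lip}
 |h_n-h_m|\le\ln(1+\sqrt{w_n})\qquad\text{whenever } m\sim n .
\end{equation}
Since $\{h_n\ge1\}\subset M\setminus J$, the next statement contains Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:Agmon}
For every eigenpair $(\mu,\varphi)$ of $H$, every $\delta>0$ and every $0<\alpha<1/\sqrt d$,
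\begin{equation}\label{eq:Agmon}
 \sum_{n\notin J}e^{2\alpha h_n}\varphi_n^2\le\frac{\mu}{(1-d\alpha^2)\,\delta}\sum_{n\in M}\varphi_n^2 .
\end{equation}
\end{theorem}

\begin{proof}
Put $f_n=e^{\alpha h_n}\varphi_n$ and, for $m\sim n$, $c_{nm}=\cosh(\alpha h_n-\alpha h_m)-1\ge0$. Since $\alpha\le1$, the power series of $\cosh$ gives $\cosh\alpha t-1\le\alpha^2(\cosh t-1)$. Hence, by \eqref{eq:Lip},
\begin{equation}\label{eq:c}
 c_{nm}\le\alpha^2\big(\cosh\ln(1+\sqrt{w_n})-1\big)
 =\frac{\alpha^2w_n}{2(1+\sqrt{w_n})}\le\frac{\alpha^2w_n}{2}.
\end{equation}
Multiply the equation $(2d+v_n-\mu)\varphi_n=\sum_{m\sim n}\varphi_m$ by $e^{2\alpha h_n}\varphi_n$ and sum over $n$. This gives
\begin{align*}
 \sum_n(2d+v_n-\mu)f_n^2
 &=\sum_n\sum_{m\sim n}e^{\alpha h_n-\alpha h_m}f_nf_m
  =\sum_{\{n,m\}}2(1+c_{nm})f_nf_m\\
 &\le\sum_nf_n^2\sum_{m\sim n}\Big(\frac{u_m}{u_n}+c_{nm}\Big)\\
 &\le\sum_n\Big(2d+v_n-\frac1{u_n}+d\alpha^2w_n\Big)f_n^2 .
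\end{align*}
The first inequality is $2f_nf_m\le rf_n^2+r^{-1}f_m^2$, used with $r=u_m/u_n$ for the term $1$ and with $r=1$ for the term $c_{nm}$. The second is \eqref{eq:u} together with \eqref{eq:c}, summed over at most $2d$ neighbors. Cancelling $2d+v_n$ leaves
\begin{equation}\label{eq:key}
 \sum_n\Big(\frac1{u_n}-\mu\Big)f_n^2\le d\alpha^2\sum_nw_nf_n^2 .
\end{equation}
Where $1/u_n\ge\mu$, the summand on the left is $w_nf_n^2$. At the other sites $w_n=h_n=0$, and the summand is at least $-\mu\varphi_n^2$. Therefore
\[
 (1-d\alpha^2)\sum_nw_nf_n^2\le\mu\sum_n\varphi_n^2 ,
\]
and \eqref{eq:Agmon} follows because $w_n>\delta$ outside $J$.
\end{proof}

\begin{remark}\label{rem:J}
With $f=\varphi$ and $c_{nm}=0$, the same chain makes no reference to $h$ and gives $\sum_n(1/u_n-\mu)\varphi_n^2\le0$. So $1/u_n\le\mu$ for some $n$, and $J\neq\emptyset$.
\end{remark}

\begin{remark}\label{rem:end}
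The proof also reaches the endpoint $\alpha=1/\sqrt d$. If we omit the last inequality in \eqref{eq:c}, it ends with
\[
 \sum_n\frac{w_n^{3/2}}{1+\sqrt{w_n}}\,f_n^2\le\mu\sum_n\varphi_n^2 .
\]
The coefficient increases with $w_n$, so \eqref{eq:Agmon} holds for $\alpha=1/\sqrt d$ with the constant $\mu(1+\sqrt\delta)\,\delta^{-3/2}$.
\end{remark}

\subsection{Dual landscape and high energy modes}\label{sec:dual}

Assume that $V\not\equiv V_{\max}$, which on the torus is exactly the condition for $\wt u$ to exist. Let $\wt J$ and $\wt h$ be defined as in Section \ref{sec:Agmon} from $\wt u$, $\delta$ and $\wt\mu=4d+V_{\max}-\mu$. Write $s(n)=n_1+\dots+n_d$.

\begin{theorem}\label{thm:dual}
Let $K$ be even. For every eigenpair $(\mu,\varphi)$ of $H$, every $\delta>0$ and every $0<\alpha<1/\sqrt d$,
\begin{equation}\label{eq:dual}
 \sum_{n\notin\wt J}e^{2\alpha\wt h_n}\varphi_n^2\le\frac{\wt\mu}{(1-d\alpha^2)\,\delta}\sum_{n\in M}\varphi_n^2 .
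\end{equation}
\end{theorem}

\begin{proof}
We use the substitution $\wt\varphi_n=(-1)^{s(n)}\varphi_n$ of \cite{LMF,WZ}. As $K$ is even, the sign is well defined on $M$ and changes across every edge. Hence $\sum_{m\sim n}\wt\varphi_m=-(2d+v_n-\mu)\wt\varphi_n$, which says that $\wt H\wt\varphi=\wt\mu\wt\varphi$. Now apply Theorem \ref{thm:Agmon} to $\wt H$ and use $\wt\varphi_n^2=\varphi_n^2$.
\end{proof}

In the range $\mu\ge4d+\delta$ considered in \cite{WZ} we have $\wt\mu\le V_{\max}-\delta$, so the comparison of constants in Remark \ref{rem:full} applies again.

\section{Dirichlet boundary condition}\label{sec:diri}

Now let $M=\{1,\dots,K\}^d\subset\Z^d$, and let $m\sim n$ mean that $m,n\in M$ are nearest neighbors in $\Z^d$. With this convention, the last expression in \eqref{eq:H} defines the Dirichlet operator $H^{\rm D}$. All other definitions are unchanged.

\begin{theorem}
Let $K\ge3$ and $0\le v_n\le V_{\max}$. Then \eqref{eq:Agmon} and \eqref{eq:dual} hold for every eigenpair of $H^{\rm D}$, every $\delta>0$ and every $0<\alpha<1/\sqrt d$.
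\end{theorem}

\begin{proof}
Let $k_n$ be the number of neighbors of $n$ in $\Z^d\setminus M$. Then
\[
 (H^{\rm D}\phi)_n=\sum_{m\sim n}(\phi_n-\phi_m)+(v_n+k_n)\phi_n ,
\]
and $k\not\equiv0$. So the proof of Lemma \ref{lem:u} applies with $v_n+k_n$ in place of $v_n$, and likewise for the dual operator. The proofs of Theorems \ref{thm:Agmon} and \ref{thm:dual} then apply word for word. Here $(-1)^{s(n)}$ changes across every edge for either parity of $K$.
\end{proof}

This contains the Dirichlet theorem of \cite[Section 3]{WZ}, whose constant is $C_0$ with $V_{\max}$ increased to $V_{\max}+d$.

\section{An example on the range of exponents}\label{sec:ex}

We return to the torus and show that the constant $C$ in Remark \ref{rem:full} cannot be taken smaller than $1$. Together with Remark \ref{rem:end}, this means that a bound independent of $K$ holds precisely for $\alpha\le1/\sqrt d$.

\begin{prop}
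Let $\alpha>1/\sqrt d$. There are $V_{\max},\delta>0$ and, for each large $K$, a potential $0<v_n\le V_{\max}$ whose normalized ground state $(\mu,\varphi)$ satisfies $\mu\le V_{\max}-\delta$ and
\[
 S_K:=\sum_{h_n\ge1}e^{2\alpha h_n}\varphi_n^2\longrightarrow\infty\qquad\text{as }K\to\infty .
\]
\end{prop}

\begin{proof}
For $0<\eps<1/2$ put
\[
 V_{\max}=\eps+\eps^2,\qquad \delta=\eps/2,\qquad \beta=\alpha\ln\big(1+\sqrt{\eps-\eps^2}\big).
\]
As $\eps\to0$, the ratio $d\beta^2/V_{\max}$ tends to $d\alpha^2>1$. Fix $\eps$ with $d\beta^2>V_{\max}$. Next fix a nonzero, finitely supported $p\ge0$ on $\Z^d$ with
\[
 |\Delta p|\le\eps,\qquad \sum_np_n\le\eps^2\sum_np_n^2 .
\]
One can take $p_n=L\chi(n/L)$, with $0\le\chi\in C_c^\infty(\R^d)$ nonzero and $L$ large, since then $\Delta p$ and $\sum p_n/\sum p_n^2$ are both $O(1/L)$. Write $|n|_1=\sum_i|n_i|$, and choose an integer $R$ such that $p_n=0$ for $|n|_1\ge R$.

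For $K>2R+2$, identify $M$ with $\Z^d\cap(-K/2,K/2]^d$ and set
\[
 u_n=\eps^{-1}+p_n,\qquad v_n=\frac{1+(\Delta p)_n}{u_n}.
\]
Then $0<v_n\le V_{\max}$ and $Hu=1$. Also $(Hp)_n=1-v_n/\eps\le1$, so the Rayleigh quotient of $p$ gives $\mu\le\eps^2$, and $\mu+\delta<\eps<V_{\max}$. We may take $\varphi\ge0$, since passing to $|\varphi|$ does not increase the Rayleigh quotient.

A site with $|n|_1\ge R$ has $1/u_n=\eps$, so it lies outside $J$ and has $w_n\ge\eps-\eps^2$. Any path from $n$ to $J$ contains at least $|n|_1-R$ edges joining two such sites. Thus $\alpha h_n\ge\beta(|n|_1-R)$, and
\[
 \sum_{n\in M}e^{2\beta|n|_1}\varphi_n^2\le e^{2\beta R}\,(S_K+e^{2\alpha}).
\]

Suppose that $S_K$ is bounded along a sequence $K\to\infty$. Then the ground states, extended by zero, have a subsequence converging in $\ell^2(\Z^d)$ to a unit vector $\psi\ge0$ with $\sum e^{2\beta|n|_1}\psi_n^2<\infty$. From $\Delta\varphi=(V-\mu)\varphi\le V_{\max}\varphi$ we get $\Delta\psi\le V_{\max}\psi$ on $\Z^d$. For $0<b<\beta$, the sum $Z=\sum_ne^{b\,s(n)}\psi_n$ is positive, and it is finite by the Cauchy--Schwarz inequality. Shifting indices gives
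\[
 V_{\max}Z\ge\sum_ne^{b\,s(n)}(\Delta\psi)_n=2d(\cosh b-1)Z\ge db^2Z .
\]
Letting $b\to\beta$ contradicts $d\beta^2>V_{\max}$.
\end{proof}

\end{document}
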